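\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sym}{\mathcal{S}_{n}}
\newcommand{\alt}{\mathcal{A}_{n}}
\newcommand{\trans}{\mathcal{T}_{n}}
\newcommand{\agl}{\mathrm{AGL}}
\newcommand{\asl}{\mathrm{ASL}}
\newcommand{\psl}{\mathrm{PSL}}
\newcommand{\pgl}{\mathrm{PGL}}
\newcommand{\pgaml}{\mathrm{P\Gamma L}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Homogeneity and regular semigroups]{A Short Proof of the Classification of $(k,k+1)$-Homogeneous Groups, with Applications to Regular Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
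Let $G$ be a permutation group of degree $n$. One calls $G$ $(k,k+1)$-homogeneous when it can move each $k$-set into each $(k+1)$-set. Ara\'ujo and Cameron proved that, for $n\geq 2k+1$, such a group is $k$-homogeneous, apart from five groups of degrees $5$, $7$ and $9$. Their proof runs through the $2$-transitive groups and relies on machine computation.

We give a shorter proof, entirely by hand. A counting argument shows that if $j\leq k$ is the least integer for which $G$ is not $j$-homogeneous, then $G$ has at most $j$ orbits on $k$-sets. The cases $j\leq3$ are then elementary and produce the five exceptions. The classification of finite simple groups enters only through the short list of $3$-homogeneous groups.

As consequences we recover the two analogues of the Livingstone--Wagner theorem, and the characterization of the groups which generate a regular semigroup with every transformation of rank $k$, for $k\leq\lfloor\frac{n+1}{2}\rfloor$.
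\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A transformation semigroup which contains a large group of permutations tends to be well behaved, and it is natural to ask how large the group has to be. The property that concerns us is regularity: an element $a$ of a semigroup is \emph{regular} if $a=aba$ for some element $b$, and a semigroup is regular if it has only regular elements. Write $\sym$, $\alt$ and $\trans$ for the symmetric group, the alternating group and the full transformation monoid on $[n]=\{1,\ldots,n\}$. Ara\'ujo, Mitchell and Schneider \cite{AMS} found the groups $G\leq\sym$ for which $\langle G,a\rangle$ is regular for every $a\in\trans$. Ara\'ujo and Cameron \cite{AC} treated the finer question in which the rank of $a$ is fixed.

Their answer involves two weakenings of \emph{$k$-homogeneity}, that is, of transitivity on $k$-sets. A group $G\leq\sym$ is \emph{$(k,k+1)$-homogeneous} if, whenever $|K|=k$ and $|L|=k+1$, some $g\in G$ satisfies $Kg\subseteq L$. It has the \emph{$k$-universal transversal property}, or \emph{$k$-ut property}, if it can move any $k$-set to a section of any partition of $[n]$ into $k$ parts. The central result of \cite{AC}, stated there as Theorems 1.11 and 2.1, is the following. (We use the numbering of the arXiv version, and write $D(2*5)$ for the dihedral group of order $10$.)

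\begin{thm}\label{main}
Let $k\geq1$, $n\geq 2k+1$ and $G\leq\sym$. Then $G$ is $(k,k+1)$-homogeneous if and only if it is $k$-homogeneous or one of the following holds:
\begin{enumerate}
\item[\rm(a)] $n=5$, $k=2$, and $G$ is $C_5$ or $D(2*5)$;
\item[\rm(b)] $n=7$, $k=3$, and $G$ is $\agl(1,7)$;
\item[\rm(c)] $n=9$, $k=4$, and $G$ is $\asl(2,3)$ or $\agl(2,3)$.
\end{enumerate}
\end{thm}

It implies that the $k$-ut property passes from $k$ to $k-1$ for $k\leq\lfloor\frac{n+1}{2}\rfloor$, and this gives the main theorem on semigroups \cite[Theorems 1.14 and 6.5]{AC}.

\begin{thm}\label{semi}
Let $G\leq\sym$ and $2\leq k\leq\lfloor\frac{n+1}{2}\rfloor$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] each $a\in\trans$ of rank $k$ is a regular element of $\langle G,a\rangle$;
\item[\rm(ii)] $\langle G,a\rangle$ is a regular semigroup for each $a\in\trans$ of rank $k$;
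\item[\rm(iii)] $G$ has the $k$-ut property.
\end{enumerate}
\end{thm}

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{AC}; see also the survey \cite{survey} and the correction in \cite{ABC}. It shows in turn that a counterexample is transitive, primitive, $2$-homogeneous and $2$-transitive, and then examines each family of $2$-transitive groups. It uses a computer to test all primitive groups of degree at most $20$ and a number of larger groups. It also quotes the computer determination of a hypergraph Ramsey number.

Our proof is built on one inequality. Let $r_s$ be the number of orbits of $G$ on $s$-sets. If $G$ is $(k,k+1)$-homogeneous of degree $n\geq2k+1$, and $j\leq k$ is the least integer with $r_j>1$, then
\[
(k+1-j)(n-k-j)\leq(k+1-r_k)(n-k-r_{k+1}).
\]
Hence $r_k\leq j$, whereas the bound used in \cite{AC} is $r_k\leq k$. The new bound does not grow with $k$, so for $j\leq3$ it reduces the problem to a study of sets of at most five points.

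The cancellation that proves the inequality is Doeblin's contraction argument from the theory of Markov chains. For $j\leq 3$ we meet groups with $r_j=r_{j+1}$, a subject studied in \cite{Cam76,BH}; we prove what we need about them. The use of affine flats, cross-ratios and group orders in Subsection \ref{completion} follows \cite{AC}. So do the deductions in Sections \ref{LWsec}--\ref{semisec}, except that the five exceptional groups are handled directly.

We quote three results. The first two are elementary.

\begin{thm}[Livingstone and Wagner \cite{LW}; Kantor \cite{Kinc}]\label{LW}
Let $n\geq2s+1$. The linear map taking a rational-valued function $\phi$ on $s$-sets to the function $L\mapsto\sum_{x\in L}\phi(L\setminus\{x\})$ on $(s+1)$-sets is injective. Consequently $r_s\leq r_{s+1}$ for every $G\leq\sym$.
\end{thm}

\begin{thm}[see {\cite[Section 9.4]{GR}}]\label{odd}
The graph on the $k$-subsets of $[2k+1]$ in which disjoint sets are adjacent has eigenvalues $(-1)^i(k+1-i)$, for $0\leq i\leq k$.
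\end{thm}

The third combines Kantor's theorem \cite{Khom} with the list of $3$-transitive groups \cite{Cam,DM}, and depends on the classification of finite simple groups.

\begin{thm}\label{list}
A $3$-homogeneous group $G$ of degree $n\geq9$ which does not contain $\alt$ satisfies one of the following:
\begin{enumerate}
\item[\rm(i)] $n=2^d$ and $G\leq\agl(d,2)$;
\item[\rm(ii)] $G$ is $\M_{11}$ (with $n=11$ or $12$), or $\M_{12}$, $\M_{22}$, $\mathrm{Aut}(\M_{22})$, $\M_{23}$ or $\M_{24}$ in its natural action;
\item[\rm(iii)] $n=q+1$ and $\psl(2,q)\leq G\leq\pgaml(2,q)$.
\end{enumerate}
\end{thm}

Beyond these we use only textbook facts about particular small groups and Steiner systems, for which see \cite{DM} and \cite[Chapter 10]{CS}. In summary:
\begin{enumerate}
\item Theorems \ref{main} and \ref{semi} are proved in full, with no machine computation.
\item The five exceptions are found by elementary arguments. The families of groups that are $2$-transitive but not $3$-homogeneous are never examined.
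\item We recover the classification of the $k$-ut groups for $k\geq6$, and the lists of candidates for $k=4,5$ and $n\geq11$. We do not revisit the checks of individual groups in the partial classification of \cite{AC} for $k\leq5$.
\end{enumerate}

\section{The classification of $(k,k+1)$-homogeneous groups}

In Subsections \ref{general}--\ref{completion}, $G$ has degree $n\geq2k+1$ and is $(k,k+1)$-homogeneous but not $k$-homogeneous. We let $j$ be the least integer for which $G$ is not $j$-homogeneous. Thus $1\leq j\leq k$, and Theorem \ref{LW} gives
\[
2\leq r_j\leq r_{j+1}\leq\cdots\leq r_{k+1}.
\]

\subsection{General observations}\label{general}

The hypothesis can be read in two directions. Each $(k+1)$-set contains a member of every orbit on $k$-sets, and each $k$-set lies in a member of every orbit on $(k+1)$-sets.

\begin{lem}\label{stab}
If a subgroup of $G$ preserves a $(k+1)$-set and has $m$ orbits on it, then $r_k\leq m$. In particular, no subgroup of $G$ has an orbit of length $k+1$.
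\end{lem}

\begin{proof}
The $k$-subsets of this set form $m$ orbits of the subgroup, and they represent all the orbits of $G$ on $k$-sets.
\end{proof}

Fix an orbit $\HH$ on $j$-sets. All $(j-1)$-sets lie in the same number $\lambda$ of members of $\HH$. Let $e(A)$ be the number of members of $\HH$ contained in a set $A$. For $|A|=s$ we have
\begin{align}
\sum_{x\in A}e(A\setminus\{x\})&=(s-j)\,e(A),\label{down}\\
\sum_{x\notin A}e(A\cup\{x\})&=(n-s-j)\,e(A)+\lambda\binom{s}{j-1}.\label{up}
\end{align}
The first identity is clear. For the second, note that $\lambda\binom{s}{j-1}$ counts $j$ times each member of $\HH$ inside $A$, and once each member with exactly one point outside $A$.

Call a set \emph{high} if it maximizes $e$ among the sets of its size, and \emph{low} if it minimizes $e$. Let $\Delta_s$ be the difference between the values of $e$ on high and low $s$-sets.

\begin{prop}\label{key}
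We have $r_k\leq j$. If $r_k=j$, then also $r_{k+1}=j$.
\end{prop}

\begin{proof}
For $s\leq k$ we have $n-s-j>0$, so \eqref{up} shows that $\Delta_{s+1}=0$ implies $\Delta_s=0$. Since $\Delta_j=1$, both $\Delta_k$ and $\Delta_{k+1}$ are positive.

Write down \eqref{down} for a high and for a low $(k+1)$-set, and subtract. Both sums contain a term from each orbit on $k$-sets, so we may cancel $r_k$ of the $k+1$ terms. Hence
\begin{equation}\label{first}
(k+1-j)\,\Delta_{k+1}\leq(k+1-r_k)\,\Delta_k.
\end{equation}
In the same way, \eqref{up} for a high and a low $k$-set gives
\begin{equation}\label{second}
(n-k-j)\,\Delta_k\leq(n-k-r_{k+1})\,\Delta_{k+1}.
\end{equation}
The left-hand sides are positive, so multiplying gives
\[
(k+1-j)(n-k-j)\leq(k+1-r_k)(n-k-r_{k+1}),
\]
with all four factors positive. As $r_{k+1}\geq r_k$, both assertions follow.
\end{proof}

\subsection{Transitivity and $2$-homogeneity}

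Since $2\leq r_k\leq j$, the group $G$ is transitive.

\begin{prop}
If $j=2$, then case {\rm(a)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
By Proposition \ref{key}, $r_2=\cdots=r_{k+1}=2$. The two orbits on pairs are complementary regular graphs. If $n=5$, then $k=2$ and these graphs are pentagons, so $G$ is $C_5$ or $D(2*5)$.

Suppose that $n\geq6$. One of the two graphs then contains a triangle; let $\HH$ be the other. Some triple contains no edge of $\HH$, so $k\geq3$. Since $r_3=2$, all triples which contain an edge contain the same number of edges. This number is not $3$, because $\HH$ is not complete. If it is $1$, then $\HH$ is a perfect matching; if it is $2$, then $\HH$ is complete bipartite with equal sides. In either case $n$ is even, so $n\geq8$. There are then $4$-sets with $0$, $1$ and $2$ edges in the first case, and with $0$, $3$ and $4$ edges in the second. This contradicts $r_4=2$.
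\end{proof}

\subsection{$3$-homogeneity}

In this subsection $j=3$. We first exclude equality in Proposition \ref{key}.

\begin{lem}\label{two}
We have $r_3=\cdots=r_k=2$.
\end{lem}

\begin{proof}
Otherwise $r_k=r_{k+1}=3$, and \eqref{first} and \eqref{second} are equalities. Say that a $k$-set and a $(k+1)$-set are \emph{incident} if one contains the other. Equality means that all the uncancelled terms take their extreme values, that is:
\begin{quote}
$(*)$ a high set is incident with exactly one member of each orbit of sets of the other size which is not high; and likewise with ``low'' in place of ``high''.
\end{quote}

The $3\times3$ matrix which counts incident pairs between the orbits is invertible, by Theorem \ref{LW} applied to $G$-invariant functions. If there were two high orbits for one size and only one for the other, then by $(*)$ two of its rows, or two of its columns, would be proportional. So the number $h$ of high orbits is the same for both sizes. The same holds for the number $l$ of low orbits.

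By $(*)$, incidence is a bijection between any high orbit and any low orbit of sets of the other size. So the high orbits on $(k+1)$-sets and the low orbits on $k$-sets have a common length $\alpha$. Similarly, the low orbits on $(k+1)$-sets and the high orbits on $k$-sets have a common length $\beta$. Counting incident pairs of high sets gives
\[
\alpha(k-2+h)=\beta(n-k-3+h),
\]
so $\alpha\geq\beta$, with equality only if $n=2k+1$. The low sets give $\beta\geq\alpha$ in the same way. Hence $\alpha=\beta$ and $n=2k+1$.

By inclusion--exclusion, $e(K)+e([n]\setminus K)$ is the same for all $k$-sets $K$. So complementation exchanges high and low sets, and $h=l=1$. Order the orbits on $k$-sets as high, middle, low. The numbers of sets in each orbit that are disjoint from a given $k$-set then form the matrix
\[
\begin{pmatrix}1&1&k-1\\ c&k+1-2c&c\\ k-1&1&1\end{pmatrix}.
\]
Here the outer rows come from $(*)$, and the integer $c$ is $\alpha$ divided by the length of the middle orbit. All entries are positive, by $(k,k+1)$-homogeneity. The eigenvalues are $k+1$, $2-k$ and $k-2c\geq0$, and they are eigenvalues of the graph in Theorem \ref{odd}. But every non-negative eigenvalue of that graph has the parity of $k+1$, a contradiction.
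\end{proof}

Regard the two orbits on triples as two colours, and write $xyz$ for $\{x,y,z\}$. The next two propositions treat the cases where a monochromatic $4$-set is absent or present.

\begin{prop}
If no $4$-set is monochromatic, then case {\rm(b)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
If $|G|$ were odd, then $n$ and $\binom n2$ would be odd, and hence so would $\binom n3$; yet $\binom n3$ would be the sum of two odd orbit lengths. So $G$ contains an involution and is $2$-transitive.

Now $G$ is $(3,4)$-homogeneous, so by Lemma \ref{stab} no subgroup has an orbit of length $4$. A $2$-group with a longer orbit has a subgroup with an orbit of length $4$. Therefore a Sylow $2$-subgroup $P$ of $G$ has orbits of length at most $2$, and is elementary abelian. It fixes at most one point, because a two-point stabilizer has even index $n(n-1)$. So $P$ has $\lfloor n/2\rfloor$ orbits of length $2$. Let $\{x,y\}$ be any one of them. Its stabilizer contains $P$, so $\binom n2$ is odd and $n\equiv2$ or $3\pmod 4$.

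Let $\chi$ take the values $1$ and $-1$ on the two colours. The sum $\delta$ of $\chi$ over the triples through a pair does not depend on the pair. For $\{u,v\}$ disjoint from $\{x,y\}$, the product
\[
\bigl(\chi(xyu)+\chi(xyv)\bigr)\bigl(\chi(xuv)+\chi(yuv)\bigr)
\]
is $0$ or $-4$, since no $4$-set is monochromatic. Call $\{u,v\}$ \emph{special} if the product is non-zero. The sum of all these products is
\[
\sum_{u\neq x,y}\chi(xyu)\bigl(2\delta-2\chi(xyu)\bigr)=2\delta^2-2(n-2),
\]
so there are $(n-2-\delta^2)/2$ special pairs. On the other hand, each of the other $\lfloor n/2\rfloor-1$ orbits of $P$ of length $2$ is special, as the two triples in each factor are equivalent under $P$. Hence these orbits are the only special pairs, and $|\delta|\leq1$.

Suppose that $n$ is even. Take $g\in P\cap\alt$ with $g\neq1$, and choose $\{x,y\}$ to be a cycle of $g$. Two fixed points $u,v$ of $g$ with $\chi(xyu)=\chi(xyv)$ form a special pair. Special pairs are disjoint, so $g$ fixes at most four points. As $g$ is even and $n\equiv2\pmod4$, it fixes exactly two. But $P\cap\alt$ has no fixed point, being a Sylow $2$-subgroup of the transitive group $G\cap\alt$. So it contains a four-group. Since $n>6$, this four-group has an orbit of length $4$, a contradiction.

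So $n$ is odd. The fixed point $z$ of $P$ is the only point outside $\{x,y\}$ lying in no special pair, so it is fixed by the stabilizer of $\{x,y\}$. Thus the orbit of $xyz$ has at most $\binom n2$ members, and a pair lies in at most three of them. As $|\delta|\leq1$, a pair lies in at most four triples of the other colour. So $n\leq9$, which forces $n=7$ and $k=3$. The $2$-transitive groups of degree $7$ are $\agl(1,7)$, $\psl(3,2)$, $\mathcal A_7$ and $\mathcal S_7$, and all but the first have elements of order $4$.
\end{proof}

\begin{prop}
If some $4$-set is monochromatic, then case {\rm(c)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Let $\HH$ be the colour missing from this set. We must have $k\geq4$, so $n\geq9$ and $r_4=2$. Hence $e$ takes just two values on $4$-sets, say $0$ and $b$. Applying \eqref{up} to a member of $\HH$ gives
\[
3(\lambda-1)=(b-1)(n-3).
\]
As $\lambda<n-2$, we have $b\leq3$. Fix a point $x$, and let $\Gamma$ be the graph on the other $n-1$ points in which $u$ and $v$ are adjacent when $xuv\in\HH$. It is regular of valency $\lambda$.

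If $b=3$, no three vertices of $\Gamma$ carry exactly one edge. So $\Gamma$ is complete multipartite, with parts of size $n-1-\lambda=n/3$. This is impossible, since $n/3$ does not divide $n-1$.

If $b=2$, then $\HH$ is a regular two-graph, and we use the standard eigenvalue argument (compare \cite{Taylor}). The graph $\Gamma$ has no triangles, and three of its vertices form a member of $\HH$ precisely when they carry exactly one edge. So two non-adjacent vertices with $c$ common neighbours lie in $2(\lambda-c)$ members of $\HH$, whence $\lambda=2c$. The adjacency matrix $B$ therefore satisfies $B^2+cB-cI=cJ$, where $J$ is the all-one matrix. Its $n-2$ non-principal eigenvalues are roots of $t^2+ct-c$. These roots are irrational, because $(c+1)^2<c^2+4c<(c+2)^2$, so they occur equally often. Taking the trace gives $2c-c(n-2)/2=0$. Thus $n=6$, a contradiction.

So $b=\lambda=1$. Then $\HH$ is the set of lines of a Steiner triple system, and $n$ is odd. The lines joining pairs from four given points cover at most ten points. So if $n\geq11$ we can build, one point at a time, a $5$-set containing no line and a $5$-set containing exactly one line. Two intersecting lines form a third kind of $5$-set. The first kind shows that $k\neq4$, and then $r_5\geq3$ contradicts Lemma \ref{two}.

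Hence $n=9$ and $k=4$. The system is the affine plane of order $3$, so $G\leq\agl(2,3)$, a group of order $432$. The two orbits on $4$-sets have lengths $12\cdot6=72$ and $126-72=54$, so $216$ divides $|G|$. Thus $G$ has index at most $2$. It therefore contains all the elements of order $3$, and these generate $\asl(2,3)$.
\end{proof}

\subsection{Completion of the proof}\label{completion}

It remains to exclude $j\geq4$. In this case $k\geq4$, and $G$ is one of the groups in Theorem \ref{list}.

\medskip\noindent\emph{Case $G\leq\agl(d,2)$.}
If $k\leq d$, there is an affinely independent $(k+1)$-set, and a $k$-set containing a plane cannot be moved into it. If $k>d$, some $k$-set spans the space. It cannot be moved into a hyperplane, although a hyperplane has $n/2\geq k+1$ points.

\medskip\noindent\emph{Case of the Mathieu groups.}
If $n\leq12$, then $k$ is $4$ or $5$. The group $\M_{12}$ is $5$-transitive. In both actions of $\M_{11}$, the elements of orders $5$ and $6$ have cycles of lengths $5$ and $6$ respectively, contrary to Lemma \ref{stab}.

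Let $n=24-i$ with $0\leq i\leq2$. Then $G$ is $(5-i)$-transitive, so $k\geq6-i$. It preserves the Steiner system $S(5-i,8-i,24-i)$, whose blocks are obtained by deleting an $i$-set $I$ from the octads of $S(5,8,24)$ that contain $I$. If $k<8-i$, then some $(k+1)$-set lies in a block, while some $k$-set lies in none. If $k\geq8-i$, then some $k$-set contains a block. Choose a dodecad $D$ which misses $I$ if $i\leq1$, and meets it in one point if $i=2$. An octad meets $D$ in at most six points, so $D\setminus I$ contains no block. But $|D\setminus I|=\lceil n/2\rceil\geq k+1$. In both situations $(k,k+1)$-homogeneity fails.

\medskip\noindent\emph{Case $\psl(2,q)\leq G\leq\pgaml(2,q)$, where $q=p^f\geq8$ with $p$ prime.}

\smallskip\noindent\emph{Subcase $k=4$.}
By Lemma \ref{stab}, $5$ does not divide $|G|$, so $q\equiv\pm2\pmod5$. The cross-ratio takes each of its $q-2$ values equally often on ordered quadruples of distinct points. An orbit on $4$-sets accounts for at most $6f'$ values, where $f'=|G:G\cap\pgl(2,q)|$ divides $f$.

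Let $q$ be even, and let $V$ be an additive subgroup of order $4$. Lemma \ref{stab}, applied to $V\cup\{\infty\}$, gives $r_4=2$. Hence $q-2\leq12f'$. Since $f$ is odd and $5\nmid f'$, this forces $q=8$. But $\psl(2,8)$ is $4$-homogeneous.

Let $q$ be odd. The harmonic $4$-sets, which have cross-ratios $-1,2,\frac12$, form an invariant family. Every $5$-set contains one of them, so they make up at least a fifth of all $4$-sets. Thus $3/(q-2)\geq1/5$, and $q$ is $13$ or $17$. Being $3$-homogeneous, $G$ is $\pgl(2,q)$. Lemma \ref{stab}, applied to $\{z:z^4=1\}\cup\{\infty\}$, gives $r_4=2$. Hence $q-2\leq3+6$, which is false.

\smallskip\noindent\emph{Subcase $k\geq5$.}
Here $q\geq11$. The group $\pgaml(2,q)$ has order $(q+1)q(q-1)f$. It is not $5$-homogeneous, because $(q-2)(q-3)$ does not divide $120f$: this product is $72$, $110$, $182$ for $q=11,13,16$, and exceeds $120f$ for $q\geq17$. So $\pgaml(2,q)$ also satisfies our standing hypotheses, and we may assume that $G=\pgaml(2,q)$, with $j\leq5$.

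The maps $z\mapsto1/z$ and $z\mapsto1-z$ generate a group of order $6$. Its non-identity elements fix at most two points each, so it has an orbit of length $6$. By Lemma \ref{stab}, $k\geq6$, and so $q\geq13$. This $6$-set has at most $|G|/6$ images, and $r_6\leq j$ by Proposition \ref{key}. Therefore $\binom{q+1}{6}\leq(j-\frac56)|G|$, that is,
\[
(q-2)(q-3)(q-4)\leq120(6j-5)f\leq3000f.
\]
This leaves $q=13,16,17$. For $q=17$ the cross-ratios show that $j=4$, and then the first inequality fails. For $q=13$ we have $k=6$, and an element of order $7$ contradicts Lemma \ref{stab}.

For $q=16$ we have $k=6$, $7$ or $8$. Let $V$ be an additive subgroup of order $8$. Lemma \ref{stab}, applied to $\{z:z^5=1\}\cup\{0,\infty\}$, to $V$ or to $V\cup\{\infty\}$ respectively, gives $r_k\leq2$. However, $\GF(4)\cup\{\infty\}$ has $68$ images, and the other $6120$ sets of size $5$ cannot form one orbit, since $9\nmid|G|$. So $r_5\geq3$, a contradiction.

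\medskip

This proves the ``only if'' part of Theorem \ref{main}.

\subsection{The exceptional groups}

A $k$-homogeneous group is plainly $(k,k+1)$-homogeneous. For the ``if'' part we have only to check the five exceptions.

(a) The orbits on pairs are two complementary pentagons. Neither contains a triangle, so every triple contains an edge of each.

(b) Every triple is equivalent under $\agl(1,7)$ to some $\{0,1,c\}$. The values $c=2,4,6$ give the orbit of arithmetic progressions. The values $c=3,5$ give the other orbit, which consists of the translates of $\{0,1,3\}$ and of $\{0,1,5\}$. These form two Fano planes with no common line. A $4$-set contains at most one line of each plane, so it contains a progression. It contains a line of a given plane unless its complement is a line of that plane, and this cannot happen for both planes.

(c) Every $4$-set in $\GF(3)^2$ is affinely equivalent to $\{(0,0),(1,0),(2,0),(0,1)\}$ if it contains a line, and to the square $\{0,1\}^2$ otherwise. Each of these sets is preserved by a map of determinant $-1$, so both groups have exactly two orbits on $4$-sets. The six lines joining points of the square cover the plane, so every $5$-set contains a line. A $5$-set contains at most two lines, and if it contains two then they meet. So deleting a suitable point leaves a $4$-set with no line.

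The proof of Theorem \ref{main} is complete. \qed

\section{The analogues of the Livingstone--Wagner result}\label{LWsec}

\begin{cor}
For $3\leq k\leq\lfloor\frac{n+1}{2}\rfloor$, the only $(k-1,k)$-homogeneous groups of degree $n$ which are not $(k-2,k-1)$-homogeneous are $\asl(2,3)$ and $\agl(2,3)$, with $n=9$ and $k=5$.
\end{cor}

\begin{proof}
By Theorems \ref{main} and \ref{LW}, all the other groups are $(k-2)$-homogeneous. The two groups of degree $9$ cannot move a line into the square.
\end{proof}

\begin{cor}\label{utdown}
Let $2\leq k\leq\lfloor\frac{n+1}{2}\rfloor$. If $G\leq\sym$ has the $k$-ut property, then it has the $l$-ut property for $1\leq l\leq k$. If $n\neq5,7$, then $G$ is even $(k-1)$-homogeneous.
\end{cor}

\begin{proof}
The partitions with $k-1$ singleton parts show that $G$ is $(k-1,k)$-homogeneous. If $G$ is $(k-1)$-homogeneous, then it is $l$-homogeneous for all $l<k$, and we are done. The $1$-ut property always holds, so it remains to consider $2\leq l<k$ for the exceptions in Theorem \ref{main}.

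For $n=5$ and $k=3$, the $2$-ut property holds because a pentagon is connected.

For $n=7$ and $k=4$, the group $\agl(1,7)$ is $2$-homogeneous, so only $l=3$ needs proof. A partition into three parts has a part with at most two points, and we may assume that this part contains $0$. The pairs $\{u,v\}$ with $\{0,u,v\}$ in a given orbit form either the hexagon $(1,3,2,6,4,5)$ or its complement, a triangular prism. Both graphs are connected and remain so when a vertex is deleted. Hence an edge joins the other two parts, and this gives a section in the orbit.

For $n=9$ and $k=5$, the two groups do not have the $5$-ut property. Take as parts the three points of a line and the two lines parallel to it. Every section contains two lines, whereas some $5$-set contains only one.
\end{proof}

\section{The groups possessing the $k$-universal transversal property}

\begin{thm}
Let $n\geq11$ and $4\leq k\leq\lfloor\frac{n+1}{2}\rfloor$. For $k\geq6$, the groups of degree $n$ with the $k$-ut property are $\alt$ and $\sym$. For $k\leq5$, a group $G$ with the $k$-ut property is $k$-homogeneous unless
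\begin{enumerate}
\item[\rm(i)] $k=5$, $n=33$ and $G=\pgaml(2,32)$; or
\item[\rm(ii)] $k=4$, $n=12$ and $G=\M_{11}$; or
\item[\rm(iii)] $k=4$, $n=q+1$ and $\psl(2,q)\leq G\leq\pgaml(2,q)$, where $q$ is prime or $q=2^f$ with $f$ prime.
\end{enumerate}
\end{thm}

\begin{proof}
The groups $\alt$ and $\sym$ are $k$-homogeneous. Any other group $G$ with the $k$-ut property is $(k-1)$-homogeneous by Corollary \ref{utdown}, so it appears in Theorem \ref{list}.

Suppose that $G$ preserves a Steiner system $S(t,m,n)$ with $t<m<n$. Then $G$ is not $(t+1)$-homogeneous, so $k\leq t+1$. Split a block into $t$ parts and take its complement as one more part. No section of this partition lies in a block, so $G$ does not have the $(t+1)$-ut property. Hence $k\leq t$.

With $t=3$, this excludes the affine groups, which preserve the planes. It also excludes the projective groups for which $\GF(q)$ has a proper subfield with more than two elements, since these preserve the sublines over that subfield. The Mathieu groups, other than $\M_{11}$ of degree $12$, act $t$-transitively on such a system with $t\leq5$; so for them $k\leq5$ and $G$ is $k$-homogeneous.

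The group $\M_{11}$ of degree $12$ is not $4$-homogeneous, so there $k=4$. The remaining projective groups are not $5$-homogeneous, by Subsection \ref{completion}, so $k\leq5$. If $k=5$, then $4$-homogeneity gives $q-2\leq6f'$, which leaves only $\pgaml(2,32)$.
\end{proof}

\section{Regular semigroups}\label{semisec}

The link with semigroups is a criterion of Levi, McAlister and McFadden \cite{LMM}. We include its short proof.

\begin{lem}\label{reg}
Let $G\leq\sym$ and $a\in\trans$. Then $a$ is regular in $\langle G,a\rangle$ if and only if some $g\in G$ maps the image of $a$ to a section of the kernel of $a$.
\end{lem}

\begin{proof}
Suppose that $a=aba$ with $b\in\langle G,a\rangle$. As a product of generators, $aba$ begins with $aga$ for some $g\in G$, possibly the identity. So $aga$ has the same rank as $a$, and $g$ is as required. Conversely, for such a $g$ the map $ga$ permutes the image of $a$. Then $a=a(ga)^m$ for some $m\geq1$, and we take $b=(ga)^{m-1}g$.
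\end{proof}

\begin{proof}[Proof of Theorem \ref{semi}]
Any $k$-set and any partition into $k$ parts are the image and the kernel of a map of rank $k$. So (i) and (iii) are equivalent by Lemma \ref{reg}. Clearly (ii) implies (i).

Assume (iii), let $a$ have rank $k$, and let $b\in\langle G,a\rangle$. If $b\in G$, then $b$ is regular. Otherwise $b$ has rank $l\leq k$, and $G$ has the $l$-ut property by Corollary \ref{utdown}. By Lemma \ref{reg}, $b$ is regular in $\langle G,b\rangle$, and hence in $\langle G,a\rangle$. This proves (ii).
\end{proof}

\section{Problems}

Ara\'ujo and Cameron \cite{AC,survey} ask for proofs of the results in Section \ref{LWsec} which avoid the classification of finite simple groups. We have not achieved this. Our proof of Theorem \ref{main} uses the classification only in Subsection \ref{completion}, so it would be enough to solve the following problem.

\begin{problem}
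Let $k\geq4$ and $n\geq2k+1$. Show, without the classification of finite simple groups, that a group of degree $n$ which is both $3$-homogeneous and $(k,k+1)$-homogeneous is $k$-homogeneous.
\end{problem}

\end{document}
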